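\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}

\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\GG{\mathcal{G}}
\def\eps{\varepsilon}
\def\ann{\operatorname{ann}}
\def\dist{\operatorname{dist}}
\def\inte{\operatorname{int}}
\begin{document}
\title[Coexisting wandering domains]{Entire functions with wandering
domains of prescribed connectivities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Bergweiler showed that an entire function can have simply and multiply
connected wandering domains at the same time. We determine exactly which
connectivities can occur together. The number of grand orbits of wandering
domains, and the set of connectivities found in each of them, can be
prescribed subject only to the known restrictions on a single grand orbit.
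In particular, one entire function can have wandering domains of every
connectivity $1,2,3,\dots,\infty$. The functions constructed have no further
Fatou components, their Fatou sets are fast escaping, and they grow as slowly
as the prescribed data allow.
\end{abstract}
\maketitle

\section{Introduction and results}\label{intro}
For a transcendental entire function $f$ we denote by $F(f)$ the
{\em Fatou set}, which is the largest open set where the iterates $f^n$ are
normal, and by $J(f)$ its complement. Given a component $U$ of $F(f)$, let
$U_n$ be the component containing $f^n(U)$. We call $U$ a {\em wandering
domain} if the $U_n$ are pairwise distinct. Two components $U$ and $V$ belong
to the same {\em grand orbit} if $U_m=V_n$ for some $m$ and~$n$. We write
$c(U)\in\NN\cup\{\infty\}$ for the connectivity of~$U$, and
$c(\GG):=\{c(U):U\in\GG\}$ for a grand orbit~$\GG$.

The first wandering domain, found by Baker~\cite{Bak76}, is multiply
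connected. Simply connected ones appear in~\cite{Bak84,Sul85} and infinitely
connected ones in~\cite{Bak85}, and Kisaka and Shishikura~\cite{KS} realised
each finite connectivity. Rippon and Stallard~\cite{RS} asked whether the same
function can have both a simply and a multiply connected wandering domain.
Bergweiler~\cite{Ber11} constructed such a function. This leaves the question
which connectivities can coexist in general, and in how many grand orbits.

There are restrictions within one grand orbit. Call a set $S$
{\em admissible} if
\[
S=\{1\},\qquad S=\{\infty\}\qquad\text{or}\qquad 2\in S\subset\{2,3,4,\dots\}.
\]
Results of Baker and of Kisaka and Shishikura imply that $c(\GG)$ is always
admissible; see \S\ref{lemmas}. We show that there is no other restriction,
either within a grand orbit or between different ones.

\begin{thm}\label{thm1}
Let $S_1,S_2,\dots$ be a finite or infinite sequence of subsets of
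$\NN\cup\{\infty\}$. The following are equivalent.
\begin{itemize}
\item[(a)] There is a transcendental entire function whose grand orbits of
wandering domains can be listed, completely and without repetition, as
$\GG_1,\GG_2,\dots$ in such a way that $c(\GG_i)=S_i$ for all~$i$.
\item[(b)] Every $S_i$ is admissible.
\end{itemize}
\end{thm}

\begin{cor}
A set $S\subset\NN\cup\{\infty\}$ is the set of connectivities of the
wandering domains of some entire function if and only if $2\in S$ or
$S\subset\{1,\infty\}$. In particular, there is an entire function with
wandering domains of every connectivity.
\end{cor}

Let $M(r,f)$ be the maximum modulus. The {\em fast escaping set} $A(f)$,
introduced in~\cite{BH}, consists of the points $z$ for which there is
$l\in\NN$ with $|f^{n+l}(z)|>M(r_0,f^n)$ for all~$n$, where $r_0$ is large and
fixed. It contains all multiply connected wandering domains~\cite{RS}.
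Bergweiler~\cite[Theorem~2]{Ber11} showed that it also contains the simply
connected wandering domain of his example, and Sixsmith~\cite{Six} found a
fast escaping wandering domain for a function without multiply connected ones.
Our examples are fast escaping as well, and we can say exactly how slowly they
may grow.

\begin{thm}\label{thm2}
Let $S_1,S_2,\dots$ be admissible and let $\varphi:[e,\infty)\to(0,\infty)$ be
nondecreasing and unbounded. A function $f$ as in Theorem~\ref{thm1} with
\begin{equation}\label{growth}
\log M(r,f)\leq\varphi(r)\log r\quad\text{for all large }r
\end{equation}
exists if and only if no $S_i$ is equal to $\{1\}$ or
\begin{equation}\label{integral}
\int_e^\infty 2^{-\varphi(r)}\frac{dr}{r\log r}<\infty .
\end{equation}
In this case $f$ can be chosen such that, in addition, every component of
$F(f)$ is wandering and $F(f)\subset A(f)$.
\end{thm}

For example, if $\varphi(r)=a\log\log\log r$ for large $r$, then
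\eqref{integral} holds precisely when $a>1/\log2$.

We mention some related work. Mart\'{\i}-Pete and
Shishikura~\cite[Theorem~1.3]{MS} obtained any even or infinite number of grand
orbits of wandering domains in the Eremenko--Lyubich class, where all Fatou
components are simply connected. Bishop~\cite{Bis} described the whole Fatou
set of certain functions with infinitely connected wandering domains.
Arbitrarily slow growth is known to be compatible with a multiply connected
wandering domain~\cite{Hin,Bis} and with an empty Fatou set~\cite{BE}. For
simply connected wandering domains of functions of small positive order
see~\cite{GP}.

Our functions are infinite products, as are Baker's. From~\cite{Ber11} we take
the idea of mapping each critical point to, or close to, a later one, and
from~\cite{KS} that of raising the connectivity by placing critical points in
a preimage of a doubly connected domain. Several simply connected grand orbits
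are obtained from wandering perturbations of a filled quadratic Julia set.
Such sets were produced by a different method in~\cite{EMR}. Much of the work
goes into showing that there are no Fatou components besides the intended ones.

Three lemmas are collected in \S\ref{lemmas}, and $f$ is constructed in
\S\ref{construction}. Its multiply and simply connected Fatou components are
determined in \S\ref{multiply} and \S\ref{simply}, which proves
Theorem~\ref{thm1}. Theorem~\ref{thm2} is proved in \S\ref{proof2}.

\section{Three lemmas}\label{lemmas}
We write $D(a,r)$ for an open disk, $\ann(r,r')$ for
$\{z:r<|z|<r'\}$, and $\|x\|$ for the distance from $x\in\RR$ to~$\ZZ$.

The first lemma is known. Part (a) is due to
Baker~\cite[Theorem~3.1]{Bak84}; see also~\cite[\S1]{BRS}. Part (b) is taken
from~\cite[Theorem~A]{KS} and~\cite[Theorem~1.7]{BRS}, and part (c)
from~\cite[Theorems~1.1--1.3]{BRS}.

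\begin{lemma}\label{known}
Let $U$ be a multiply connected component of $F(f)$.
\begin{itemize}
\item[(a)] $U$ is wandering and all $U_n$ are multiply connected. Every
component of $F(f)$ is bounded, and hence is mapped properly onto a component.
\item[(b)] If $c(U)<\infty$, then $c(U_n)=2$ for large~$n$. We have $c(U)=2$
if $\bigcup_{n\geq0}U_n$ contains no critical point, and $c(U)=\infty$ if it
contains infinitely many.
\item[(c)] Let $z\in U$. There is $\alpha>0$ such that
$\ann(|f^n(z)|^{1-\alpha},|f^n(z)|^{1+\alpha})\subset U_n$ for large~$n$. If
$z'\in U$ and $n$ is large, then $f^n(z)$ and $f^n(z')$ lie in a common
annulus $\ann(r,r')\subset U_n$. Finally, $\log|f^n(z')|/\log|f^n(z)|$
converges to a nonconstant function of~$z'$.
\end{itemize}
\end{lemma}

If $f:V\to U$ is proper of degree $d$ and has $\nu$ critical points, then
\begin{equation}\label{RH}
c(V)-2=d\,(c(U)-2)+\nu
\end{equation}
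by the Riemann--Hurwitz formula, where $c(V)=\infty$ if and only if
$c(U)=\infty$. With Lemma~\ref{known} this shows that $c(\GG)$ is admissible
for every grand orbit~$\GG$. So (a) implies (b) in Theorem~\ref{thm1}. In
particular, if $U$ is simply connected, then so are all~$U_n$.

The second lemma is a standard consequence of the straightening theorem.

\begin{lemma}\label{polylike}
Suppose that $\min_{|z|=r}|f(z)|>r$ for an unbounded set of radii~$r$. If
$z_0\in F(f)$ has a bounded orbit, then $z_0$ is not in a wandering domain,
and some critical point of $f$ has a bounded orbit.
\end{lemma}

\begin{proof}
For a large radius $r$ of this kind, the component of $f^{-1}(D(0,r))$
containing $0$ contains the orbit of $z_0$, and the restriction of $f$ to it
is polynomial-like of degree at least~$2$. By~\cite{DH} it is conjugate to a
polynomial near its filled Julia set~$K$. Repelling periodic points are dense
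in $\partial K$, so the Fatou component of $z_0$ is a component of $\inte K$.
It is not wandering, by Sullivan's theorem~\cite{Sul85}. As $K$ is not a
Cantor set, it contains a critical point.
\end{proof}

The third lemma concerns sequences of holomorphic maps $g_l:D(0,10)\to\CC$,
$l\in\NN$. Let $Y_l$ be the set of those $w\in D(0,10)$ whose orbit
$g_l(w),\,g_{l+1}(g_l(w)),\dots$ stays in $D(0,10)$. A component of
$\inte Y_l$ and a component of $\inte Y_{l'}$ are called {\em equivalent} if
they are eventually mapped into the same component of some $\inte Y_j$. Put
$P_\gamma(w):=w^2+\gamma$.

\begin{lemma}\label{quadratic}
For each $k\in\NN\cup\{\infty\}$ there are $\eps\in(0,1]$ and a sequence
$(\gamma_l)$ in $[-2,0]$ with the following property. If the $g_l$ are real on
the real axis and $|g_l-P_{\gamma_l}|\leq\eps/l$, then each $Y_l$ is a compact
subset of $D(0,3)$ containing~$0$, and there are exactly $k$ equivalence
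classes of components.
\end{lemma}

\begin{proof}
Since $|g_l(w)|\geq2|w|$ for $|w|\geq3$, the set $Y_l$ is a compact subset of
$D(0,3)$. If $0$ is periodic for $P_\gamma$, we call a union of disjoint small
disks centred at the points of its cycle a {\em trap} if $P_\gamma$ maps the
closure of each disk into the next one. There are arbitrarily small traps.

Let $k<\infty$. Choose $\gamma\in[-2,0]$ such that $0$ has exact period $k$
under $P_\gamma$, and put $\gamma_l:=\gamma$. Fix a trap
$W_0\cup\dots\cup W_{k-1}$ and take $\eps$ so small that
$g_l(W_i)\subset W_{i+1}$, with $i$ read modulo~$k$. Then the trap, and
hence~$0$, lies in every~$Y_l$.

Every orbit starting in $\inte Y_l$ enters the trap. Otherwise, as
$g_j\to P_\gamma$, all its limit points lie in $J(P_\gamma)$. Since $P_\gamma$
is expanding there, the derivatives of the compositions along a tail of the
orbit are unbounded, which contradicts Cauchy's estimate. If the orbit of $w$
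is in $W_i\subset Y_j$ at time $j$, we assign to $w$ the residue of $i-j$
modulo~$k$. This residue is well defined and locally constant, hence constant
on components. Two components are equivalent exactly when their residues agree,
and all $k$ residues occur.

Now let $k=\infty$. We use the period doubling cascade; see~\cite{MvS}. There
are parameters $\beta_j\in[-3/2,-1]$ for which $0$ is periodic and which tend
to the Feigenbaum parameter~$\beta$. As $P_\beta$ is infinitely renormalisable,
there are for each $i$ disjoint compact intervals $I_0\ni0,\dots,I_{2^i-1}$
each of which is mapped by $P_\beta$ into the interior of the next, cyclically.

The cycle of $0$ under $P_{\beta_j}$ lies in $[-3/2,3/2]$. By hyperbolicity its
basin meets $[-8/5,8/5]$ in an open dense set. So there is a real $\beta_j'$
with $|\beta_j'-\beta_j|<1/(10j)$ such that $P_{\beta'_j}$ maps this cycle into
the basin of the attracting cycle of $P_{\beta_{j+1}}$. Choose traps $W^j$ for
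$P_{\beta_j}$, with disks of diameter less than $1/j$, whose closures are still
mapped by $P_{\beta'_j}$ into that basin. Then there are $\nu_j\in\NN$ and
$\eps_j\in(0,1]$ with two properties. Any map $\eps_j$-close to $P_{\beta_j}$
sends $W^j$ into itself. Any map $\eps_j$-close to $P_{\beta_j'}$, followed by
$\nu_j$ maps $\eps_j$-close to $P_{\beta_{j+1}}$, sends $W^j$ into $W^{j+1}$.

Put $\eps:=\eps_1$ and choose $0=l_0<l_1<\dots$ with $l_{j+1}>l_j+\nu_j$ and
$1/l_j<\eps_{j+1}$ for $j\geq1$. Let $\gamma_l:=\beta_j$ for $l_{j-1}<l<l_j$
and $\gamma_{l_j}:=\beta_j'$. If $l_{j-1}<l\leq l_j$, then an orbit starting in
$W^j$ at time $l$ is in $W^p$ at time $l_p$, for all $p\geq j$. Thus $0$ lies
in a component $V_l$ of $\inte Y_l$, and the images of a disk about $0$ at the
times $l_p$ have diameters tending to~$0$. If $V_l$ and $V_{l'}$ are
equivalent, Montel's theorem and the identity theorem therefore show that the
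distance at time $l_p$ between the orbits starting from $0$ at times $l$ and
$l'$ tends to~$0$.

On the other hand, $g_l\to P_\beta$. So for fixed $i$ and large $l$ the map
$g_l$ sends each of $I_0,\dots,I_{2^i-1}$ into the next. The orbits starting
from $0$ at times $l,\dots,l+2^i-1$ then stay in different intervals. Hence
there are at least $2^i$ classes, for every~$i$.
\end{proof}

\section{Construction of $f$}\label{construction}
Let admissible sets be given. Let $k$ be the number of those equal to $\{1\}$
and $q$ the number of the others, so that $0\leq k,q\leq\infty$. From now on
$S_1,S_2,\dots$ denote only the latter $q$ sets. Let $\varphi$ be as in
Theorem~\ref{thm2}, and assume \eqref{integral} if $k\geq1$. For
Theorem~\ref{thm1} one may take $\varphi(r)=\log r$.

Our function will be close to a monomial except near certain circles
$|z|=|a_n|$, where its zeros lie. We will measure $|z|$ by a ``time'' $T(z)$
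which increases by about $1$ under~$f$. The times of the zeros accumulate,
modulo~$1$, on a set with $q$ gaps, and each gap yields one multiply connected
grand orbit. The simply connected ones arise from chains of critical points.

\medskip\noindent{\em The combinatorial data.}
If $q=0$, put $\Lambda:=\QQ\cap[0,1)$. If $q\geq1$, put
$\Lambda:=\{0\}\cup\{2^{-i}:1\leq i<q\}$ and let $J_1,J_2,\dots$ be the $q$
components of $(0,1)\setminus\Lambda$. We make a list of items, each with a
{\em level} in $[0,1)$ and a {\em multiplicity}:
\begin{itemize}
\item[(i)] for each $t\in\Lambda\setminus\{0\}$, infinitely many items of
level $t$ and multiplicity~$1$;
\item[(ii)] for each $i$ with $S_i=\{\infty\}$, a sequence of items of
multiplicity $1$ whose levels lie in $J_i$ and decrease strictly to the left
endpoint of~$J_i$;
\item[(iii)] for each $i$ with $2\in S_i$ and each $p\in S_i\setminus\{2\}$,
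one item of level $0$ and multiplicity $p-1$.
\end{itemize}
The items in (ii) and (iii) are said to {\em belong to}~$J_i$. We enumerate all
items and assign the $r$-th one to an index $N_r\in\NN$, where $N_1\geq3$ and
$N_{r+1}\geq2N_r$. All other indices get level $0$ and multiplicity~$1$. Thus
each $n\in\NN$ has a level $t_n$ and a multiplicity~$m_n$. Put
\[
d_0:=1,\qquad d_n:=1+m_1+\dots+m_n,\qquad e_n:=\sum_{N_r\leq n}m_{N_r}.
\]
For $t\in\Lambda$ the infinite set $\{n:t_n=t\}$ is called a {\em chain}. If
$n$ is in a chain, then $l(n)$ denotes its position and $n^+$ its successor in
that chain. The chain of level $0$ is called {\em thick} if $k\geq1$. All
chains that are not thick are called {\em thin}. The indices assigned to (ii)
are in no chain. We call them {\em free} and put $n^+:=\infty$ for them. Those
assigned to (iii) are called {\em cluster indices}.

Let $X(d):=\inf\{x\geq0:\varphi(\exp e^x)\geq d\}$. If $k=0$, we increase
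$X(d)$ so that $X(d)\geq2^d$. If $k\geq1$, then
\[
\sum_{d=1}^\infty2^{-d}X(d)
=\int_0^\infty\sum_{d>\varphi(\exp e^x)}2^{-d}\,dx
\leq2\int_e^\infty2^{-\varphi(r)}\frac{dr}{r\log r}<\infty .
\]
We choose the $N_r$ so large that the following conditions hold:
\begin{itemize}
\item[(C1)] $m_n\leq n$ and $d_n\leq2n$ for all $n$;
\item[(C2)] $\|t_p-t_n\|\geq1/n$ whenever $n<p<n^+$;
\item[(C3)] $J_i$ has length at least $2/n$ if the cluster index $n$ belongs
to~$J_i$;
\item[(C4)] if $k\geq1$, then $\sum_n2^{e_n-d_n}(X(d_n)+d_n^2)<\infty$.
\end{itemize}
Each of these follows from a lower bound for $N_r$ that depends only on the
enumerated list and on~$X$. For (C2), note that only finitely many levels occur
between two consecutive members of a chain, and that the level of a free index
is isolated among all levels. For (C4), note that the terms with
$N_r\leq n<N_{r+1}$ have sum at most
$2^{e_{N_r}}\sum_{d>N_r}2^{-d}(X(d)+d^2)$, and that $e_{N_r}$ depends only on
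the list. By (C2), distinct levels among $t_1,\dots,t_n$ are at least $1/n$
apart modulo~$1$.

Let $B$ be a large constant. Put $\tau_1:=0$ and define $\tau_n\in t_n+\ZZ$ by
\[
\omega_n\leq\tau_{n+1}-\tau_n<\omega_n+1,
\qquad\text{where}\quad\omega_n:=Bn+\frac{2X(d_{n+1})}{\log d_n}.
\]
We put $\eta_n:=2^{-n}/\sqrt B$. In this section and the next, the constants
implied by $O(\cdot)$ are absolute. So for large $B$ every term $O(\eta_n)$
below is much smaller than $1/n$, for all $n\geq1$.

\medskip\noindent{\em A family of products.}
For $\theta=(\theta_n)\in[-1,1]^\NN$ we define $h_n$, $u_n$, $L$ and $H$ by
\begin{gather*}
h_n:=H(\tau_n),\qquad u_n:=h_n+2n\theta_n,\qquad
L(u):=2u+\sum_{n\geq2}m_n\max\{u-u_n,0\},\\
H(\tau):=B2^\tau\quad\text{for }\tau\leq1,\qquad H(\tau+1)=L(H(\tau)).
\end{gather*}
This is a recursive definition. Indeed, since
$u_n>h_n/2\geq H(\tau_n-1)$, only the terms of $L$ with index less than $n$
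affect $H$ on $(-\infty,\tau_n]$.

As $L$ is convex and $L(0)=0$, the quotient $L(u)/u$ is nondecreasing.
Induction gives $H(\tau')\geq2^{\tau'-\tau}H(\tau)$ for $\tau'\geq\tau$. Thus
$H:\RR\to(0,\infty)$ is a homeomorphism, $h_n\geq B2^{B(n-1)}$, and
\begin{equation}\label{Hinv}
|H^{-1}(u')-H^{-1}(u)|\leq|\log_2(u'/u)| .
\end{equation}
In particular $h_n^{-1/2}$ and $n^6/h_n$ are $O(\eta_n)$. For $|z|>1$ we put
\[
T(z):=H^{-1}(\log|z|).
\]

If $n$ is a cluster index belonging to $J_i$, let
$\sigma_n\in(\tau_n-2,\tau_n-1)$ be congruent modulo $1$ to the midpoint of
$J_i$, and put $\eps_n:=\exp(H(\sigma_n)-L(u_n))$. Then $\eps_n\leq e^{-u_n}$.
For all other $n$ put $\eps_n:=0$. With $a_n:=\pm e^{u_n}$, where the signs
will be fixed later, we define
\[
f(z):=a_1z\prod_{n=1}^\infty
\left(\Bigl(1-\frac z{a_n}\Bigr)^{m_n}+\eps_n\right).
\]
This is a real transcendental entire function which depends continuously on
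$\theta$, in the product topology. The fixed point $0$ is repelling, so all
zeros of $f$ lie in~$J(f)$.

Let $\lambda_n:=a_1\prod_{j\leq n}(-a_j)^{-m_j}$. Then
$\log|\lambda_nz^{d_n}|=L(\log|z|)$ for $|a_n|\leq|z|\leq|a_{n+1}|$, and
$\log|\lambda_{n-1}a_n^{d_{n-1}}|=L(u_n)$. Put
\[
Z_n:=\{z:|\log|z/a_n||\leq\sqrt{h_n}\},
\]
let $R_n$ be the annulus between $Z_n$ and $Z_{n+1}$, and let
$R:=\bigcup_{n\geq1}R_n$. By \eqref{Hinv} we have $T=\tau_n+O(\eta_n)$
on~$Z_n$.

Let $z\in R_n$ and $u:=\log|z|$. For $j\leq n$ the $j$-th factor of $f$ is
$(-z/a_j)^{m_j}(1+O(je^{u_j-u}))$, and $u-u_j\geq\sqrt u/2$. For $j>n$ it is
$1+O(je^{u-u_j})$, and $u_j-u\geq\sqrt{h_j}$. The resulting estimate persists if
$u$ is changed by at most~$1$, so it may be differentiated. We obtain
\begin{equation}\label{mono}
f(z)=\lambda_nz^{d_n}\Bigl(1+O\Bigl(\frac1{\log|z|}\Bigr)\Bigr),\qquad
\frac{zf'(z)}{f(z)}=d_n+O\Bigl(\frac1{\log|z|}\Bigr)
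\end{equation}
for $z\in R_n$. In the same way we find for $z=a_ny\in Z_n$ that
\begin{equation}\label{zone}
f(z)=\lambda_{n-1}z^{d_{n-1}}\bigl((1-y)^{m_n}+\eps_n\bigr)e^{\psi(z)},
\qquad|\psi(z)|+|z\psi'(z)|=O(1/h_n).
\end{equation}
By \eqref{mono}, $f$ has no finite asymptotic value and satisfies the
hypothesis of Lemma~\ref{polylike}.

\medskip\noindent{\em The critical points.}
Write $d:=d_{n-1}$ and $m:=m_n$, so that $m\leq n\leq d$ and $d+m\leq2n$. The
function $y^d(1-y)^m$ has a simple critical point at
\[
y_n:=\frac d{d+m}\in\Bigl[\frac12,1-\frac1{2n}\Bigr],
\]
with critical value between $2^{-d-m}$ and~$1$. For $|y-y_n|\leq1/(4n)$ the
term $\eps_n$ in \eqref{zone} contributes only a factor $1+O(1/h_n)$. By
Rouch\'e's theorem, $f$ has a simple real critical point
$\xi_n=a_ny_n(1+O(n/h_n))$, which depends continuously on~$\theta$. It
satisfies
\begin{equation}\label{critval}
\bigl|\log|\xi_n|-u_n\bigr|\leq1,\qquad
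\bigl|\log|f(\xi_n)|-L(u_n)\bigr|\leq2n .
\end{equation}
Put $\kappa_n:=d(d+m)/(2m)\in[1,2n^2]$. Taylor expansion gives
\begin{equation}\label{taylor}
\log\frac{f(\xi_ne^\zeta)}{f(\xi_n)}
=-\kappa_n\zeta^2\bigl(1+O(n^4|\zeta|+\eta_n)\bigr)
\quad\text{for }|\zeta|\leq\frac1{20n}.
\end{equation}

Let $n$ be a cluster index. With $w:=1-y$, the equation $f'(z)=0$ reads
\[
(d+z\psi'(z))(w^m+\eps_n)=m(1-w)w^{m-1}.
\]
On the circle $|w|=(\eps_n/2)^{1/m}$, whose radius is at most $e^{-u_n/n}$, the
right side has larger modulus than the left. Hence $f$ has exactly $m_n-1$
critical points in the disk $Q_n:=D(a_n,|a_n|(\eps_n/2)^{1/m})$. The choice of
$\eps_n$ gives $\log|f|=H(\sigma_n)+O(1)$ in $Q_n$, so that
\begin{equation}\label{cluster}
T(f(z))=\sigma_n+O(\eta_n)\quad\text{for }z\in Q_n .
\end{equation}
By \eqref{mono} and the argument principle, $R_n$ surrounds exactly
$m_1+\dots+m_n$ critical points. So we have found all critical points of~$f$.

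\medskip\noindent{\em Orbits in $R$.}
For $z\in R$ we have $\log|f(z)|\geq\frac32\log|z|$ and, by \eqref{Hinv} and
\eqref{mono}, $T(f(z))=T(z)+1+O(1/\log|z|)$. Summing the errors we get
\begin{equation}\label{drift}
T(f^j(z))=T(z)+j+O\Bigl(\frac1{\log|z|}\Bigr)
\quad\text{if }z,f(z),\dots,f^{j-1}(z)\in R.
\end{equation}

\begin{lemma}\label{orbits}
Let $n\in\NN$, $s\geq\max\{\tau_n-2,1\}$ and $j\in\NN\cup\{\infty\}$. Suppose
that $|s+i-\tau_p|\geq1/n$ for all $p$ and $0\leq i<j$. If
$|T(z)-s|\leq1/(2n)$ and $0\leq i<j$, then $f^i(z)$ lies in the annulus $R_p$
with $\tau_p<s+i<\tau_{p+1}$, and $T(f^{i+1}(z))=T(z)+i+1+O(\eta_n)$.
\end{lemma}

\begin{proof}
We have $1/\log|z|=O(\eta_n)$. If the points preceding $f^i(z)$ lie in $R$,
then $|T(f^i(z))-s-i|\leq3/(4n)$ by \eqref{drift}. So $T(f^i(z))$ lies on the
same side of each $\tau_p$ as $s+i$. Its distance from $\tau_p$ is at least
$1/(4n)$ for $p\geq n$ and at least $1$ for $p<n$. Since $T=\tau_p+O(\eta_p)$
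on $Z_p$, the claim follows by induction.
\end{proof}

Put $j_n:=\tau_{n^+}-\tau_n\in\NN$ if $n$ is in a chain, and $j_n:=\infty$ if
$n$ is free. By (C2) the lemma applies with $s=\tau_n+1$ and $j=j_n-1$. Here
we may take $z=f(\xi_n)$, because $T(f(\xi_n))=\tau_n+1+O(\eta_n)$ by
\eqref{critval}. For a cluster index $n$, (C3) shows that the lemma also
applies with $s=\sigma_n$ and $j=\infty$.

Let $n$ be in a chain. With $d(\tau):=d_p$ for $\tau_p<\tau<\tau_{p+1}$ we put
\[
\Pi_n:=\prod_{i=1}^{j_n-1}d(\tau_n+i),\qquad\alpha_n:=\kappa_n\Pi_n .
\]
These numbers do not depend on $\theta$, and
$\alpha_n\geq\Pi_n\geq2^{B(n^+-1)-1}\geq2^{Bn-1}$. Suppose that
$|T(z)-\tau_n-1|\leq1/(2n)$. Since $L$ is affine on each $[u_p,u_{p+1}]$, the
numbers $v_i:=\log|f^i(z)|-H(\tau_n+1+i)$ satisfy
$v_{i+1}=d(\tau_n+1+i)v_i+O(2^{-i}\eta_n)$ for $0\leq i<j_n-1$. For
$F_n:=f^{j_n-1}$ this and \eqref{mono} yield
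\begin{gather}
\log|F_n(z)|-h_{n^+}=\Pi_n\bigl(\log|z|-L(h_n)+O(\eta_n)\bigr),\label{F1}\\
zF_n'(z)/F_n(z)=\Pi_n(1+O(\eta_n)).\label{F2}
\end{gather}

Next we show that, with $n$ running through a chain,
\begin{equation}\label{series}
\sum2^{-l(n)}\log\alpha_n<\infty\quad\text{if and only if the chain is thick.}
\end{equation}
If the level is not $0$, then $n=N_r$ with $r\geq l(n)$, and so
$\log\alpha_n\geq n\geq2^{l(n)}$. If the level is $0$ and $k=0$, then
$\log\alpha_n\geq(\omega_n-1)\log d_n\geq X(d_{n+1})\geq2^{l(n)}$. For the
thick chain we have
\[
\log\alpha_n\leq\log(2n^2)+\sum_{n\leq p<n^+}(\omega_p+2)\log d_p
\leq\sum_{n\leq p<n^+}\bigl(2X(d_{p+1})+O(Bp^2)\bigr),
\]
and $l(n)\geq d_{p+1}-e_{p+1}-2$ for these~$p$. So the series converges
by~(C4).

For $n$ in the thick chain we define $\rho_n$ by
\[
\log\rho_n:=-2^{l(n)-1}\sum_{p\geq n,\ t_p=0}2^{-l(p)}\log\alpha_p .
\]
Then
\begin{equation}\label{rho}
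\rho_{n^+}=\alpha_n\rho_n^2,\qquad\rho_n\leq2^{1-Bn},\qquad
2^{-l(n)}\log\rho_n\to0 .
\end{equation}
We put $b_n:=\rho_{n^+}\gamma_{l(n)}$, where $(\gamma_l)$ is the sequence that
Lemma~\ref{quadratic} provides for~$k$. For $n$ in a thin chain we put
$\rho_n:=b_n:=0$.

\medskip\noindent{\em The choice of the parameters.}
We now choose the signs of the $a_n$ and the point $\theta$ such that
\begin{equation}\label{target}
f^{j_n}(\xi_n)=\xi_{n^+}e^{-b_n}\quad\text{for every $n$ in a chain.}
\end{equation}
By \eqref{mono}, \eqref{zone} and Lemma~\ref{orbits}, the sign of
$f^{j_n}(\xi_n)$ depends only on the signs of the $a_p$ with $p<n^+$, and not
on~$\theta$. Proceeding recursively, we give $a_{n^+}$, and hence $\xi_{n^+}$,
this sign. The remaining $a_p$ are taken positive.

Let $\Phi_n(\theta):=\log|f^{j_n}(\xi_n)/\xi_{n^+}|+b_n$ if $n$ is in a chain,
and $\Phi_n(\theta):=\theta_n$ if $n$ is free. These functions are continuous.
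If $\theta_n=\pm1$, then $\pm(L(u_n)-L(h_n))\geq4n$. For $n$ in a chain,
\eqref{critval} and \eqref{F1} then give
\[
\pm\Phi_n(\theta)\geq n\Pi_n-2n^+-2>0 .
\]
Consider the self-map of $[-1,1]^\NN$ whose $n$-th coordinate is the point of
$[-1,1]$ nearest to $\theta_n-\Phi_n(\theta)$. It has a fixed point $\theta$ by
the Schauder--Tychonoff theorem. By the last inequality no coordinate of
$\theta$ is $\pm1$. So $\Phi_n(\theta)=0$ for all $n$, and \eqref{target}
holds. This completes the definition of~$f$.

\medskip\noindent{\em The return maps.}
Let $n$ be in a chain and $|\zeta|\leq\alpha_n^{-1/2}$. By \eqref{taylor},
\eqref{F2} and \eqref{target},
\begin{equation}\label{return}
f^{j_n}(\xi_ne^\zeta)=\xi_{n^+}e^{G_n(\zeta)},\qquad
G_n(\zeta)=-b_n-\alpha_n\zeta^2(1+O(\eta_n)),
\end{equation}
where $G_n$ is holomorphic and real on the real axis. For $n$ in the thick
chain and $l=l(n)$, \eqref{rho} gives
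\begin{equation}\label{gl}
g_l(w):=-\frac{G_n(-\rho_nw)}{\rho_{n^+}}=\gamma_l+w^2(1+O(\eta_n))
\quad\text{for }|w|\leq\rho_{n^+}^{-1/2}.
\end{equation}
If $B$ is large, the restrictions of the $g_l$ to $D(0,10)$ satisfy the
hypotheses of Lemma~\ref{quadratic}. We put
$K_n:=\{\xi_ne^{-\rho_nw}:w\in Y_{l(n)}\}$ for $n$ in the thick chain,
$K_n:=\{\xi_n\}$ for $n$ in a thin chain, and $K_n:=\emptyset$ for free~$n$. In
every chain we have $\xi_n\in K_n$ and $f^{j_n}(K_n)\subset K_{n^+}$. By
Lemma~\ref{orbits},
\begin{equation}\label{timeK}
T(f^j(z))=\tau_n+j+O(\eta_n)\quad\text{for }z\in K_n\text{ and }j\geq0 .
\end{equation}

Let $E$ consist of $0$, the sets $K_n$, the critical values of $f$, and all
their forward images. By \eqref{cluster}, \eqref{timeK} and Lemma~\ref{orbits},
all critical orbits tend to $\infty$, and $E$ is a locally finite union of
compact sets. Thus $E$ is closed and $f(E)\subset E$. All branches of all
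$f^{-j}$ are defined and univalent in any disk disjoint from~$E$.
Lemma~\ref{orbits} also shows that
\begin{equation}\label{Enear}
E\cap\{z:|T(z)-\tau_n|<1/(4n)\}=K_n .
\end{equation}
Since $z/a_n=y_n+O(\eta_n)$ on $K_n$, it follows that
\begin{equation}\label{Dn}
E\cap D_n=\emptyset,\qquad\text{where}\quad D_n:=D(a_n,|a_n|/(4n)).
\end{equation}

\section{Proof of Theorem 1: the multiply connected components}\label{multiply}
Let $I$ be a nondegenerate compact subinterval of some~$J_i$. Only finitely
many $t_n$ lie in a small neighbourhood of~$I$. By Lemma~\ref{orbits}, the
annulus $T^{-1}(I+j)$ therefore lies in $F(f)$ for large $j\in\NN$. The
component containing it is multiply connected, since $0\in J(f)$. By
\eqref{drift} these components belong, for large $j$, to one grand orbit. It
does not depend on $I$, and we denote it by~$\GG_i$.

\begin{lemma}\label{list}
The $\GG_i$ are distinct, and every multiply connected component $U$ of $F(f)$
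belongs to one of them. No such $U$ meets a set~$K_n$.
\end{lemma}

\begin{proof}
Let $z\in U$. Each $Z_n$ contains a zero of $f$, and the zeros are in $J(f)$.
So Lemma~\ref{known}(c) shows that $f^j(z)\in R$ for all large~$j$. In
particular $z$ is in no~$K_n$. By \eqref{drift} the limit
\[
s(z):=\lim_{j\to\infty}\bigl(T(f^j(z))-j\bigr)
\]
exists. Put $v_j:=\log|f^j(z)|$. For large $j$ we have
$|v_{j+1}-L(v_j)|\leq1$. As $L$ has slope at least~$2$, the intervals
$H^{-1}([v_j-1,v_j+1])-j$ are eventually nested. They thus contain $s(z)$, which
means that $|v_j-H(s(z)+j)|\leq1$ for large~$j$. By the last statement of
Lemma~\ref{known}(c), the function $s$ is not constant on~$U$.

Let $z,z'\in U$ with $s(z)<s(z')$. For large $j$ the annulus
$\ann(|f^j(z)|,|f^j(z')|)$ lies in $U_j$ and so contains no zero. For each
$t\in\Lambda$, however, there is a sequence of zeros tending to $\infty$ along
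which $\|T-t\|\to0$. Hence the interval $(s(z),s(z'))$ does not meet
$\Lambda+\ZZ$.

For $q=0$ this is impossible, so that $U$ does not exist. For $q\geq1$ it shows
that the interior of the convex hull of $s(U)$ lies in $J_i+\ZZ$ for exactly
one~$i$. The annuli just considered then show that $U\in\GG_i$. As
$s\circ f=s+1$, this index $i$ is constant on each grand orbit. By
\eqref{drift} it is equal to $i$ for the components used to define~$\GG_i$.
So the $\GG_i$ are distinct.
\end{proof}

We now show that $c(\GG_i)=S_i$. Suppose first that $S_i=\{\infty\}$, and let
$n$ be a free index belonging to~$J_i$. On the circle $|z|=|\xi_n|$ we have
$\log|f|=L(u_n)+O(n)$ by \eqref{zone}. By Lemma~\ref{orbits} this circle lies
in a component $V^n$ of $F(f)$, and $T\circ f^j=\tau_n+j+O(\eta_n)$ on it. By
(C2) the distance from $t_n$ to the endpoints of $J_i$ is at least $1/n$. Hence
$V^n\in\GG_i$. Moreover, if $p>n$ is another such index and
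$\nu:=\lfloor\tau_p\rfloor-\lfloor\tau_n\rfloor$, then
$f^{j+\nu}(V^n)=f^j(V^p)$ for large~$j$.

We claim that $f^\nu(V^n)=V^p$. Both components contain Jordan curves
surrounding~$0$. If they were different, one of them, say $V$, would lie inside
a Jordan curve $\Gamma$ contained in the other one, say~$V'$. Then
\[
\sup_V|f^j|\leq\max_\Gamma|f^j|<\sup_{V'}|f^j|,
\]
contradicting $f^j(V)=f^j(V')$. So the forward images of $V^n$ contain
infinitely many critical points~$\xi_p$. By Lemma~\ref{known}(b) we have
$c(V^n)=\infty$, and hence $c(\GG_i)=\{\infty\}$.

Suppose now that $2\in S_i$. Let $n$ be a cluster index belonging to~$J_i$. By
Lemma~\ref{orbits} the annulus $|T-\sigma_n|\leq1/(2n)$ lies in a component
$W^n\in\GG_i$. By \eqref{cluster} the disk $Q_n$ lies in a component $V^n$ with
$f(V^n)=W^n$. The image of the circle $T=\sigma_n$ winds around that circle and
lies in $\{T<\tau_n\}$. It does not meet $W^n$, since $W^n$ is wandering.
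Therefore $\log|z|<h_n$ on~$W^n$. On $\partial D_n$, on the other hand,
\eqref{zone} gives $\log|f|\geq L(u_n)-O(n^2)>h_n$. We conclude that
\[
Q_n\subset V^n\subset D_n .
\]
So $V^n$ contains exactly $m_n-1$ critical points and does not surround~$0$.

No other component in $\GG_i$ contains a critical point. Indeed, if $p$ is in a
chain, then $\xi_p\in K_p$ is in no multiply connected component. If $p$ is
free, then $\xi_p$ lies in a component from a different grand orbit, and so
does $Q_p$ if the cluster index $p$ does not belong to~$J_i$.

Let $V\in\GG_i$. If no $f^j(V)$ with $j\geq0$ is one of the $V^n$, then
$c(V)=2$ by Lemma~\ref{known}(b). This applies whenever $V$ surrounds~$0$,
since then all $f^j(V)$ do. Thus $2\in c(\GG_i)$ and $c(W^n)=2$. Now \eqref{RH}
gives $c(V^n)=m_n+1$. Finally, if $f^j(V)=V^n$, then $f^j:V\to V^n$ is
conformal by \eqref{Dn}, so that $c(V)=m_n+1$. By the choice of the items (iii)
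we obtain $c(\GG_i)=S_i$.

\section{Proof of Theorem 1: the simply connected components}\label{simply}
We first show that an orbit which follows a chain for ever lies in the
sets~$K_n$.

\begin{lemma}\label{rigid}
Suppose that $|\zeta_n|\leq\alpha_n^{-1/2}$ and $\zeta_{n^+}=G_n(\zeta_n)$ for
all $n\geq n_0$ in a chain. Then $\xi_ne^{\zeta_n}\in K_n$ for these~$n$.
\end{lemma}

\begin{proof}
In a thin chain we have $|\zeta_{n^+}|\geq\alpha_n|\zeta_n|^2/2$ by
\eqref{return}. If some $\zeta_n$ is not~$0$, then from there on
$2^{-l(n)}\log|\zeta_n|$ increases by at least $2^{-l(n)-1}\log(\alpha_n/2)$ at
each step. Since it stays negative, this contradicts \eqref{series}.

In the thick chain put $w_{l(n)}:=-\zeta_n/\rho_n$, so that $w_{l+1}=g_l(w_l)$.
If $|w_l|\geq10$, then $|w_{l+1}|\geq|w_l|^2/2$ by \eqref{gl}, and hence
$|w_{l+i}|\geq5^{2^i}$ for all~$i$. Since $|w_{l(n)}|\leq1/\rho_n$, this
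contradicts \eqref{rho}. So $w_l\in Y_l$.
\end{proof}

\begin{lemma}\label{capture}
If $U$ is a simply connected component of $F(f)$, then some $U_j$ meets
some~$K_n$.
\end{lemma}

\begin{proof}
Suppose not. Every point of $E\setminus\{0\}$ is mapped into some $K_n$ or lies
in a multiply connected component. Hence the simply connected domains $U_j$ do
not meet~$E$. Fix $z_0\in U$ and put $z_j:=f^j(z_0)$. This sequence is
unbounded by Lemma~\ref{polylike}. In this proof the positive constants $c,C$,
and those in $O$-terms other than $O(\eta_p)$, may depend on $f$ and~$z_0$.

We begin with a familiar distortion argument; compare~\cite{Ber95}. Let
\[
\chi_j:=\frac{|(f^j)'(z_0)|}{\dist(z_j,E)} .
\]
The density of the hyperbolic metric of $U_j$ at $z_j$ is at least
$1/(2\dist(z_j,E))$. So $\chi_j\leq C$ by the Schwarz--Pick lemma. The branch
of $f^{-j}$ taking $z_j$ to $z_0$ is univalent in $D(z_j,\dist(z_j,E))$ and
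omits~$E$. So $\chi_j\geq c$ by Koebe's one quarter theorem. With
$\delta(z):=\dist(z,E)/|z|\leq1$ and $f^*(z):=|zf'(z)/f(z)|$ we obtain
\begin{equation}\label{expand}
\delta(z_i)\prod_{\nu=i}^{j-1}f^*(z_\nu)=\frac{\chi_j}{\chi_i}\,\delta(z_j)
\leq C\delta(z_j)\quad\text{for }i<j .
\end{equation}

\smallskip\noindent{\em Step 1: the orbit stays away from the zeros.}
Koebe's theorem, applied to the branch of $f^{-1}$ taking $z_{j+1}$ to $z_j$,
shows that $f$ has no zero in $D(z_j,c\dist(z_j,E))$. There is a zero within
distance $|a_n|e^{-u_n/n}$ of~$a_n$. In view of \eqref{Dn} we get
\begin{equation}\label{away}
|1-z_j/a_n|\geq c/n\quad\text{for all $j$ and all large }n .
\end{equation}
If $z_j\in Z_n$ and $n$ is large, \eqref{zone} therefore gives
$\log|z_{j+1}|=L(\log|z_j|)+O(n^2)$. Together with \eqref{drift} this shows
that $T(z_{j+1})=T(z_j)+1+O((\log|z_j|)^{-1/2})$ whenever $|z_j|$ is large. As
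$(z_j)$ is unbounded, it follows that $z_j\to\infty$ and that there is
$s\in\RR$ with
\begin{equation}\label{level}
T(z_j)=s+j+O(2^{-j/2}).
\end{equation}

\smallskip\noindent{\em Step 2: $s\in\Lambda+\ZZ$.}
For large $n$ choose $j$ with $\tau_n+1\leq s+j<\tau_n+2$. Then $j\geq2n$, and
$z_j,\dots,z_{j+n-1}$ lie in $R_n$, where $f^*\geq2$. By \eqref{expand} we have
$\delta(z_j)=O(2^{-n})$. So there is $w\in E$ with $T(w)=T(z_j)+O(2^{-n})$.

Suppose that $w$ is in the orbit of $f(\xi_p)$ with $p$ free, or in the orbit
of a point of $f(Q_p)$. Then $p\leq n$. By Lemma~\ref{orbits} the annulus
$|T-T(w)|\leq1/(4p)$ lies in a multiply connected component of $F(f)$. This is
impossible, because this annulus contains~$z_j$.

Hence $w\in f^i(K_p)$ for some $p=p(n)$ in a chain, where $p\leq n<p^+$ and
$0<i<j_p$. We have $f^{j_p-i}(w)\in K_{p^+}$, where
$T=\tau_{p^+}+O(\eta_{p^+})$. Thus \eqref{drift} and \eqref{level} yield
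\[
\|s-t_{p(n)}\|=O(2^{-n}).
\]
Distinct levels among $t_1,\dots,t_{n+1}$ are at least $1/(n+1)$ apart. So
$t_{p(n)}$ is eventually equal to some $t\in\Lambda$, and $s\in t+\ZZ$.

\smallskip\noindent{\em Step 3: the orbit follows the chain of level $t$.}
For large $n$ in this chain put $x_n:=z_{\tau_n-s}$, and write
$x_n=\xi_ne^{\zeta_n}$ with $|\operatorname{Im}\zeta_n|\leq\pi$. By
\eqref{level} we may apply \eqref{F2} at the point $f(x_n)$. Since
$\xi_{n^+}\in E$, it follows from \eqref{expand} that
\begin{equation}\label{key}
\delta(x_n)f^*(x_n)\Pi_n\leq C\min\{1,|\zeta_{n^+}|\}.
\end{equation}
We estimate the left side from below. By \eqref{Enear} and \eqref{level},
\[
\delta(x_n)\geq c\min\{1,|\zeta_n|\}\quad\text{if }|\zeta_n|>6\rho_n .
\]
If $x_n\in R$, then $f^*(x_n)\geq1$. If $x_n=a_ny\in Z_n$, then \eqref{zone}
and \eqref{away} give
\[
f^*(x_n)=d_n\frac{|y-y_n|}{|1-y|}+O(2^{-n}).
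\]
Thus $|\zeta_n|\geq n^{-5}$ implies $\delta(x_n)f^*(x_n)\geq cn^{-10}$. For
large $n$ this contradicts \eqref{key}, since $\Pi_n\geq2^{Bn-1}$. Hence
$|\zeta_n|<n^{-5}$ for all large $n$ in the chain.

Differentiating \eqref{taylor} now gives $f^*(x_n)\geq\kappa_n|\zeta_n|$. If
$|\zeta_n|>6\rho_n$, then \eqref{key} yields
$\alpha_n|\zeta_n|^2\leq C|\zeta_{n^+}|$. Otherwise
$\alpha_n|\zeta_n|^2\leq36\rho_{n^+}$. Therefore $\alpha_n\zeta_n^2\to0$. By
\eqref{return} we have $\zeta_{n^+}=G_n(\zeta_n)$ for large $n$, as both sides
are small and agree modulo $2\pi i$. Lemma~\ref{rigid} gives $x_n\in K_n$,
which is a contradiction.
\end{proof}

\begin{lemma}\label{interior}
The components of $F(f)$ that meet $K_n$ are precisely the components of
$\inte K_n$.
\end{lemma}

\begin{proof}
By \eqref{timeK} we have $\inte K_n\subset F(f)$. As $K_n$ is compact, it
remains to show that every $z\in K_n\cap F(f)$ is an interior point of~$K_n$.

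By Lemma~\ref{list} the orbit of $z$ lies in simply connected components, and
these omit~$0$. By the Schwarz--Pick lemma and Koebe's theorem, the branches of
$\log(f^j/f^j(z))$ vanishing at $z$ are equicontinuous near~$z$. So there is a
disk $D$ about $z$ on which
\[
f^{\tau_p-\tau_n}=\xi_pe^{\zeta_p}
\]
for all $p\geq n$ in the chain of $n$, with holomorphic functions $\zeta_p$
satisfying $|\zeta_p|\leq1/10$ and $|\zeta_p(z)|\leq3\rho_p$.

Consider the component of $\{w\in D:|\zeta_p(w)|<\alpha_p^{-1/2}\}$ that
contains~$z$. On it we have $\zeta_{p^+}=G_p\circ\zeta_p$, and hence
$\alpha_p|\zeta_p|^2\leq1/2$ by \eqref{return}. So this component is closed in
$D$ and thus equal to~$D$. Now Lemma~\ref{rigid} shows that $D\subset K_n$.
\end{proof}

If $k=0$, then no $K_n$ has interior points. By Lemmas~\ref{capture}
and~\ref{interior} there is no simply connected component of $F(f)$.

Let $k\geq1$. By the same lemmas and Lemma~\ref{list}, the grand orbits of
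simply connected components are those of the components of $\inte K_n$, with
$n$ in the thick chain. These components are wandering, because they are mapped
into the disjoint sets $K_p$ for all later $p$ in the chain. Suppose that
components $U\subset K_n$ and $V\subset K_{n'}$ satisfy $U_i=V_j$. Increasing
$i$ and $j$ by the same amount, we may assume that $\tau_n+i=\tau_p$ for some
$p$ in the chain. Then $U_i\subset K_p$, and \eqref{timeK} shows that
$\tau_{n'}+j=\tau_p$ as well. So $U$ and $V$ are in the same grand orbit if and
only if the corresponding components of $\inte Y_{l(n)}$ and $\inte Y_{l(n')}$
are equivalent. By Lemma~\ref{quadratic} there are exactly $k$ such grand
orbits.

Together with \S\ref{multiply} this proves Theorem~\ref{thm1}, and it shows
that all components of $F(f)$ are wandering. The Corollary follows, since the
sets named there are exactly the unions of admissible sets.

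\section{Proof of Theorem 2: the growth of $f$}\label{proof2}
We first verify that the function constructed has the remaining properties.
Let $n\geq2$ and $u_n\leq\log r\leq u_{n+1}$. By \eqref{mono} and \eqref{zone},
\begin{equation}\label{max}
\log M(r,f)\leq L(\log r)+O(n)\leq d_n\log r-u_n+O(n)\leq d_n\log r .
\end{equation}
For $u\geq H(\tau_n+2)$ we have $u\geq2u_n$ and thus
$L(u)\geq\max\{2,d_n/2\}u\geq\sqrt{d_n}\,u$. Hence
\[
u_{n+1}\geq\tfrac12h_{n+1}\geq\tfrac12B\,d_n^{(\omega_n-3)/2}>e^{X(d_{n+1})},
\]
so that $\varphi(e^{u_{n+1}})\geq d_{n+1}$. Now \eqref{growth} follows from
\eqref{max}.

The first inequality in \eqref{max} also gives
$T(M(r,f))\leq T(r)+1+O((\log r)^{-1/2})$. By iteration,
$T(M(r_0,f^j))-j$ is bounded above. For every $z\in F(f)$, on the other hand,
$T(f^j(z))-j$ remains bounded as $j\to\infty$, by \eqref{timeK} or by the proof
of Lemma~\ref{list}. Therefore $F(f)\subset A(f)$.

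It remains to show that \eqref{integral} cannot be weakened when some $S_i$
equals~$\{1\}$. From now on let $f(z)=\sum f_jz^j$ be any transcendental entire
function that satisfies \eqref{growth} and has a simply connected wandering
domain~$U$. Let $\mu(r):=\max_j|f_j|r^j$ be the maximum term and $\nu(r)$ the
central index. We will show that
\begin{equation}\label{central}
\int_1^\infty2^{-\nu(e^v)}\frac{dv}v<\infty .
\end{equation}
This suffices. Indeed,
$\log M(e^u,f)\geq\log\mu(e^u)=\log\mu(1)+\int_0^u\nu(e^v)\,dv$. So
\eqref{growth} and Jensen's inequality give
$2^{-\varphi(e^u)}\leq Cu^{-1}\int_0^u2^{-\nu(e^v)}dv$ for $u\geq1$.
Integrating against $du/u$ we obtain \eqref{integral}.

If $j$ is large and $\nu=j$ on some open interval, let $(r_j,r_j')$ be the
largest such interval and put $\Delta_j:=\log\log r_j'-\log\log r_j$. Then
\eqref{central} says that $\sum2^{-j}\Delta_j<\infty$. We need only consider
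the set $\mathcal J$ of those large $j$ for which $\Delta_j\geq j$, and we may
assume that it is infinite.

Let $j\in\mathcal J$ and $r_j^2\leq|z|\leq(r_j')^{1/2}$. Then
$|f_iz^i|\leq r_j^{-|i-j|}|f_jz^j|$ for all~$i$. So in this annulus we have,
uniformly as $j\to\infty$,
\begin{equation}\label{dominant}
f(z)\sim f_jz^j,\qquad zf'(z)\sim jf_jz^j,\qquad|z|^2\leq|f(z)|\leq|z|^j .
\end{equation}
In particular $f$ has exactly $j-1$ critical points in $D(0,(r'_j)^{1/2})$.
Fix $z_0\in U$ and a periodic point $p\in J(f)$. By Lemma~\ref{polylike} the
orbit $z_i:=f^i(z_0)$ is unbounded.

Let $t=t(j)$ be the least index with $|z_{t-1}|>r_j^2$. Then
$|z_{t-1}|\leq r_j^{2j}$ and $|z_t|\leq r_j^{2j^2}$. Put
$W_t:=D(z_t,|z_t|/2)$, and for $i<t$ let $W_i$ be the component of
$f^{-1}(W_{i+1})$ containing~$z_i$. On the circle $|z|=2|z_{t-1}|$ we have
$|f|>2|z_t|$. By downward induction, $W_0,\dots,W_{t-1}$ lie inside this
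circle, while $W_t$ lies outside. Consequently the $W_i$ are bounded, simply
connected and pairwise disjoint, and they omit~$p$. Each critical point lies in
at most one of them. Thus, with $\Omega_j:=W_0$, the proper map
$f^t:\Omega_j\to W_t$ has degree at most $2^{j-1}$.

Put $N:=\lfloor\Delta_j/\log j\rfloor-4$. For $w\in W_t$ and $0\leq i\leq N$ we
have $r_j^2\leq|f^i(w)|\leq r_j^{j^{3+i}}\leq(r_j')^{1/2}$. By
\eqref{dominant},
\[
\left|\frac{w\,(f^N)'(w)}{f^N(w)}\right|\geq(j/2)^N\geq e^{\Delta_j/2}
\quad\text{for }w\in W_t .
\]
Let $\Omega$ be either $U$ or $\Omega_{j'}$, where $j'\in\mathcal J$ and
$j'>j$. Since $t(j')>t+N$, in both cases $f^{t+N}(\Omega)$ lies in a simply
connected domain omitting~$p$. Let $\varrho_\Omega$ be the density of the
hyperbolic metric of curvature~$-1$. By the Schwarz--Pick lemma and Koebe's
theorem, $|(f^{t+N})'|\leq2|f^{t+N}-p|\,\varrho_\Omega$ in~$\Omega$. Hence
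\[
|(f^t)'(z)|\leq6|z_t|e^{-\Delta_j/2}\varrho_\Omega(z)
\quad\text{if }z\in\Omega\text{ and }f^t(z)\in W_t .
\]
Let $\Omega'$ be the hyperbolic disk in $\Omega$ with centre $z_0$ and radius
$e^{\Delta_j/4}/12$. Integrating along geodesics we find that
$f^t(\Omega')\subset D(z_t,e^{-\Delta_j/4}|z_t|/2)$.

The annulus between this disk and $\partial W_t$ has modulus
$\Delta_j/(8\pi)$. We cut it along the concentric circles through the critical
values of $f^t|_{\Omega_j}$ and pull back the pieces. This gives disjoint
annuli in $\Omega_j$ which surround $\Omega'$ and have total modulus at least
$2^{1-j}\Delta_j/(8\pi)$. Let $\ell(\cdot)$ denote the logarithm of the
conformal radius at~$z_0$. Gr\"otzsch's inequality yields
\[
2^{-j-1}\Delta_j\leq\ell(\Omega_j)-\ell(\Omega')
\leq\ell(\Omega_j)-\ell(\Omega)-\log\tanh\frac{e^{j/4}}{24}.
\]
We sum this over the first $n$ elements $j_1<\dots<j_n$ of $\mathcal J$. For
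$j=j_i$ with $i<n$ we take $\Omega=\Omega_{j_{i+1}}$, and for $j=j_n$ we take
$\Omega=U$. The result is
\[
\sum_{i=1}^n2^{-j_i-1}\Delta_{j_i}\leq\ell(\Omega_{j_1})-\ell(U)
-\sum_{j=1}^\infty\log\tanh\frac{e^{j/4}}{24}.
\]
The right side is finite and independent of~$n$. This proves \eqref{central},
and with it Theorem~\ref{thm2}.

\end{document}
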